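# Detailed balance and exact volatility of batch Minority Games with anti-correlated strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the batch Minority Game with fully anti-correlated strategies, whose volatility has so far been known only approximately. We show that the deterministic game has a Lyapunov function, and use it to prove the period-two oscillations seen in simulations. For a family of biased starts we compute the long-time volatility up to an error $e^{-c\sqrt\alpha}$. It depends on the bias even at large $\alpha$, and can lie below the random trading limit. With Boltzmann decision noise the game obeys detailed balance. For $\alpha<1$ and *tabula rasa* starts its stationary state is the Gibbs state of the Hopfield model. This gives the exact volatility at all but at most countably many noise levels $1/\beta$, and in particular $\sigma^2=2/(2-\beta)$ for $\beta<2/(1+\sqrt\alpha)$.

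## 1 Introduction

Minority Games (MGs) [1] describe how adaptive traders who share only a public signal succeed or fail in balancing supply and demand. Their control parameter is the number $\alpha$ of information patterns per agent. Replica and generating functional methods give the phase boundary and the persistent order parameters [2–4]. The volatility $\sigma^2$ is harder, because it depends on the dynamics at all time scales. For batch games it is known exactly in spherical variants [5,6]. With binary decisions one has had to rely on approximations and limiting cases.

Galla and Sherrington [7] showed that these approximations fail when each agent's two strategies are anti-correlated. At full anti-correlation their simulations showed every agent switching strategy at every batch step. Taking this as an ansatz, they obtained two estimates,

$$
\sigma_+^2=\Big(1+\sqrt{\tfrac{2}{\pi\alpha}}\Big)^2,\qquad
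\sigma_-^2=\Big(1+\sqrt{\tfrac{2}{\pi\alpha}}\,e^{-\alpha/2}\Big)^2, \tag{1}
$$

which appeared to bracket the data. They also reported that the volatility is independent of the initial conditions for $\alpha>1$.

In this paper we treat the fully anti-correlated batch game without any ansatz. Section 3 proves the oscillation at every system size. Section 4 computes the deterministic volatility for biased starts to all orders in $\alpha^{-1/2}$. It shows that $\sigma_-^2$ is not a lower bound and that the initial conditions do matter at large $\alpha$. Section 5 adds the decision noise of [8] and finds the stationary distribution explicitly, although MGs are generally regarded as lacking detailed balance [7].

Our method is modelled on two classical facts about parallel dynamics in symmetric neural networks: the two-time Lyapunov function [9] and Peretto's stationary measure [10]. Neither applies directly, since the scores of the MG accumulate the whole history. A different symmetric function of consecutive iterates has recently been used to characterise two-cycles of gradient descent [11]. The Hopfield model is known to govern the *majority* game [12], whereas the minority rule is normally associated with couplings of the opposite sign. The Hopfield free energy, which we use as an input, is due to Talagrand at high temperature [13] and to Ali *et al.* in general [14]; see also [15].

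## 2 Model definitions

There are $N$ agents and $P=\alpha N$ information patterns. Agent $i$ holds the two strategies $\pm\xi_i$, where the entries $\xi_i^\mu=\pm1$ are independent and unbiased. This is the case $\rho=0$ of [7]. Let $X$ be the $N\times P$ matrix with entries $\xi_i^\mu/\sqrt N$, and let $J=XX^T$, so that $J_{ii}=\alpha$.

If the agents choose strategies $s(t)\in\{-1,1\}^N$, the vector of total bids is $A(t)=X^Ts(t)$. The score differences evolve according to

$$
q(t+1)=q(t)-Js(t). \tag{2}
$$

The volatility is

$$
\sigma^2=\lim_{T\to\infty}\frac1T\sum_{t<T}V(s(t)),\qquad V(s)=\frac{s^TJs}{P}.
$$

Random trading gives $\sigma^2=1$.

We consider two decision rules. In the *deterministic game*, $s_i(t)=\operatorname{sgn}q_i(t)$. An agent with $q_i(t)=0$ switches strategy if $t\ge1$, and chooses arbitrarily if $t=0$. In the *noisy game* [8], the agents choose independently, once per batch step, with

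$$
\operatorname{Prob}[s_i(t)=\pm1]=\frac{e^{\pm\beta q_i(t)}}{2\cosh\beta q_i(t)}. \tag{3}
$$

We call a start *admissible* if $q(0)=Xy(0)$ for some $y(0)\in\mathbb R^P$, which we take in the range of $X^T$. The *tabula rasa* start $q(0)=0$ is always admissible. For $\alpha>1$ the matrix $J$ is invertible with probability tending to one [16], and then every start is admissible. For admissible starts, (2) becomes

$$
q(t)=Xy(t),\qquad y(t+1)=y(t)-A(t). \tag{4}
$$

Below, $|\cdot|$ is the Euclidean norm, $|\cdot|_1$ the $\ell^1$ norm and $\|\cdot\|$ the operator norm. The disorder average is written $\mathbb E$.

## 3 Lyapunov function and oscillations

Consider the deterministic game with an admissible start, and define

$$
L(t)=y(t)\cdot y(t+1).
$$

By (4), $y(t+1)-y(t-1)=-X^T[s(t)+s(t-1)]$. Taking the scalar product with $y(t)$ gives

$$
L(t)-L(t-1)=-q(t)\cdot[s(t)+s(t-1)]
=-2\!\!\sum_{i:\,s_i(t)=s_i(t-1)}\!\!|q_i(t)|\;\le0. \tag{5}
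$$

Thus $L$ never increases. We also have

$$
L(t)=|y(t)-\tfrac12A(t)|^2-\tfrac14|A(t)|^2,\qquad |A(t)|^2\le N\|J\|. \tag{6}
$$

Together with $L(t)\le L(0)$, this shows that $y(t)$ stays bounded. Since $y(t)$ lies in $y(0)+N^{-1/2}\mathbb Z^P$, it visits only finitely many points. Hence $L$ is constant after a finite time.

From then on, (5) allows an agent to repeat a choice only if $q_i(t)=0$, and in that case she switches. We have proved the following.

**Result 1.** *For every $N$, $P$, strategy assignment and admissible start, the deterministic game satisfies $s(t+1)=-s(t)$ and $q(t+2)=q(t)$ after finitely many steps.*

The stationary correlation function at lag $\tau$ is therefore exactly $(-1)^\tau$, which is the ansatz of [7]. The rule for ties entered only in the last step. With any other rule, choices are eventually repeated only at exact ties.

There is also a bound that is uniform in $N$. For a *tabula rasa* start $L(0)=0$, so (5) and (6) give

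$$
\sum_{t\ge1}\frac1N\sum_{i:\,s_i(t)=s_i(t-1)}|q_i(t)|\le\frac{\|J\|}{8}.
$$

The right-hand side tends to $(1+\sqrt\alpha)^2/8$ as $N\to\infty$ [16].

## 4 Volatility of the deterministic game at large $\alpha$

We now take biased starts $q_i(0)=\pm q_0$, with signs independent of the strategies and

$$
q_0=\alpha+\kappa\sqrt\alpha .
$$

In this section $\kappa\in\mathbb R$ is fixed and $\alpha$ is sufficiently large. The positive constants $C$ and $c$ depend only on $\kappa$ and may change from line to line.

**Result 2.** *The disorder-averaged volatility satisfies $\limsup_{N\to\infty}|\mathbb E\sigma^2-\sigma_\kappa^2|\le e^{-c\sqrt\alpha}$, where*

$$
\sigma_\kappa^2=1-\sqrt{\frac{8}{\pi\alpha}}\;\operatorname{erf}\Big(\frac{\kappa}{\sqrt2}\Big)e^{-\kappa^2/2}+\frac{2}{\pi\alpha}e^{-\kappa^2}. \tag{7}
$$

We first show that (7) is the volatility at $t=1$. We then use $L$ to show that the game stays close to the oscillation it enters at that time.

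Relabelling each agent's strategies, we may assume $q_i(0)=q_0$ for all $i$. Write $K=J-\alpha I$ and $h=K\mathbf 1/\sqrt\alpha$, where $\mathbf 1=(1,\dots,1)$. Define

$$
v=q(1)=\sqrt\alpha\,(\kappa\mathbf 1-h),\qquad u=s(1),\qquad w=2v-Ku .
$$

### 4.1 Properties of the couplings

We use a standard estimate [17, Theorem 4.6.1 and its proof]. If $M$ is a $P\times k$ matrix of independent random signs, then with probability at least $1-2e^{-r^2}$,

$$
\|M^TM/P-I\|\le C\max(\delta,\delta^2),\qquad \delta=(\sqrt k+r)/\sqrt P .
$$

Let $\ell(x)=\ln(e/x)$. There are at most $e^{k\ell(k/N)}$ sets of $k$ agents, so we take $r^2=3k\ell(k/N)$ and sum over all sets. With probability tending to one, every principal submatrix of $K$ then obeys

$$
\|K_S\|\le C\sqrt{\alpha\,x\,\ell(x)},\qquad x=|S|/N. \tag{8}
$$

In particular $\|K\|\le C\sqrt\alpha$. This last bound fails with probability exponentially small in $N$, so its failure does not affect the averages below.

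Each $h_i$ is a sum of $P$ independent centred terms, with $\mathbb Eh_i^2\to1$ and $\mathbb Eh_1h_2\to0$. By the central limit theorem, $(h_1,h_2)$ converges to a pair of independent standard Gaussians. The empirical distribution function of the $h_i$ therefore converges uniformly, in probability, to the Gaussian one. We write $\langle\cdots\rangle$ for the average over a standard Gaussian variable $z$.

### 4.2 The first time step

Let $f$ be a smooth function with $|f|\le1$ and bounded derivatives. Mark with a circle all quantities computed without agent 1, so that $h_j=h_j^\circ+J_{1j}/\sqrt\alpha$ for $j\ge2$. Taylor expansion gives

$$
(Kf(h))_1=\sum_{j\ge2}J_{1j}f(h_j^\circ)+\frac1{\sqrt\alpha}\sum_{j\ge2}J_{1j}^2f'(h_j^\circ)+O\Big(\sum_{j\ge2}|J_{1j}|^3\Big).
$$

The remainder is $O(N^{-1/2})$ in mean square norm.

Condition on the strategies of the other agents. The second term is a quadratic form in $\xi_1$ whose matrix has norm $O(1/N)$, so its variance is $O(1/N)$. Its mean is $\sqrt\alpha N^{-1}\sum_jf'(h_j^\circ)$, which tends to $\sqrt\alpha\langle f'\rangle$. Hence, in mean square,

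$$
(Kf(h))_1=a\cdot\xi_1+\sqrt\alpha\,\langle f'\rangle+o(1),\qquad h_1=g\cdot\xi_1, \tag{9}
$$

where $a=X^{\circ T}f(h^\circ)/\sqrt N$ and $g=X^{\circ T}\mathbf 1/\sqrt{\alpha N}$ are independent of $\xi_1$.

These vectors satisfy $|a|^2\le\|J^\circ\|\le C\alpha$ and $|g|^2\le C$. In probability, $|g|\to1$, $\max_\mu|g_\mu|\to0$, and

$$
a\cdot g=\frac1N\sum_{j\ge2}(\sqrt\alpha+h_j^\circ)f(h_j^\circ)\to\sqrt\alpha\langle f\rangle+\langle zf\rangle .
$$

Averaging over $\xi_1$ alone,

$$
\mathbb E_{\xi_1}[\xi_1^\mu f(h_1)]=g_\mu\,\mathbb E_{\xi_1}f'(h_1)+O(g_\mu^2).
$$

The errors are negligible, since $\sum_\mu|a_\mu|g_\mu^2\le|a||g|\max_\mu|g_\mu|\to0$. Using $\langle f'\rangle=\langle zf\rangle$, we obtain

$$
\mathbb E\big[f(h_1)(Kf(h))_1\big]\to2\sqrt\alpha\,\langle f\rangle\langle zf\rangle+\langle zf\rangle^2 . \tag{10}
$$

Now let $f$ agree with $\operatorname{sgn}(\kappa-z)$ outside $|z-\kappa|\le\delta$. For large $N$ we have $\mathbb E|u-f(h)|^2\le C\delta N$. The agents are exchangeable, so $(Ku)_1$ and $(Kf(h))_1$ differ by at most $C\sqrt{\alpha\delta}$ in mean square norm.

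Letting $\delta\to0$ extends (10) to the sign function, for which

$$
\langle f\rangle=\operatorname{erf}(\kappa/\sqrt2),\qquad \langle zf\rangle=-\sqrt{2/\pi}\,e^{-\kappa^2/2}.
$$

Since $V(u)=1+u^TKu/(\alpha N)$, it follows that

$$
\mathbb EV(u)\to\sigma_\kappa^2. \tag{11}
$$

Equation (9) also controls the tail of $w$. Up to the same small errors, $w_1$ is a constant of size at most $C\sqrt\alpha$ plus a sum of random signs with conditional variance at most $C\alpha$. Hoeffding's inequality gives

$$
\limsup_{N\to\infty}\mathbb E\,(|w_1|-\alpha/16)_+^2\le e^{-c\alpha}.
$$

By Markov's inequality, with probability at least $1-e^{-c\alpha}-o(1)$,

$$
\sum_{i:\,|w_i|>\alpha/8}w_i^2\le Ne^{-c\alpha}. \tag{12}
$$

### 4.3 All later times

Fix a strategy assignment for which (8) and (12) hold and the empirical distribution of $h$ is within $o(1)$ of the Gaussian one. The rest of the argument is deterministic.

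For an odd time $t$, let $\Delta=s(1)+\dots+s(t-1)$. Its entries are even integers, so $|\Delta|_1\le|\Delta|^2/2$, and at most $|\Delta|^2/4$ of them are non-zero.

We have $y(t)=y(1)-X^T\Delta$ and $L(t)=|y(t)|^2-|q(t)|_1$. The inequality $L(t)\le L(1)$ therefore reads

$$
\Delta^TJ\Delta-2\Delta\cdot v\le|v-J\Delta|_1-|v|_1 . \tag{13}
$$

For any real $k$ one has $|v_i-k|\le|v_i|-u_ik+2(|k|-|v_i|)_+$. The right-hand side of (13) is thus at most $\alpha|\Delta|_1-u\cdot K\Delta+2D$, where

$$
D=\sum_i\big(|(K\Delta)_i|-|v_i|\big)_+ .
$$

For large $\alpha$ we have $\|K\|\le\alpha/4$, and (13) gives

$$
\frac\alpha4|\Delta|^2\le\Delta\cdot w+2D. \tag{14}
$$

Since $|w|\le C\sqrt{\alpha N}$ and $D\le C\sqrt{\alpha N}|\Delta|$, a first consequence is $|\Delta|^2\le CN/\alpha$.

To improve this, set $\varepsilon_0=e^{-c_0\sqrt\alpha}$, with $c_0$ to be chosen, and $\varepsilon=\max(|\Delta|^2/N,\varepsilon_0)$. Define

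$$
B=\{i:|(K\Delta)_i|\ge|v_i|\},\qquad S=B\cup\operatorname{supp}\Delta,\qquad x=|S|/N .
$$

We claim that

$$
x\le C\sqrt{\varepsilon\,\ell(\varepsilon)}. \tag{15}
$$

This is clear if $x\le\sqrt\varepsilon$. Otherwise $|B|\ge xN/2$. The Gaussian density is less than $0.4$, so for large $N$ at most $xN/4$ agents have $|v_i|\le\sqrt\alpha\,x/4$. By (8),

$$
\frac{\alpha x^3N}{64}\le\sum_{i\in B}v_i^2\le\|K_S\|^2|\Delta|^2\le C\alpha\,x\,\ell(x)\,\varepsilon N .
$$

As $\ell(x)\le\ell(\varepsilon)$, this proves (15).

The function $x\sqrt{\ell(x)}$ increases on $(0,1]$. The Cauchy–Schwarz inequality, (8) and (15) therefore give

$$
D\le\sqrt{xN}\,\|K_S\|\,|\Delta|\le C\sqrt\alpha\,N\varepsilon\,\ell(\varepsilon).
$$

Splitting the sum at $|w_i|=\alpha/8$ and using (12) gives

$$
\Delta\cdot w\le\frac{\alpha}{16}|\Delta|^2+N\sqrt\varepsilon\,e^{-c\alpha}.
$$

Suppose that $\varepsilon>\varepsilon_0$. Then (14) implies

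$$
\frac{3\alpha}{16}\,\varepsilon\le\sqrt\varepsilon\,e^{-c\alpha}+C\sqrt\alpha\,(1+c_0\sqrt\alpha)\,\varepsilon .
$$

Choose $c_0$ so small that the last term is at most $\alpha\varepsilon/16$ for large $\alpha$. We obtain $\varepsilon\le e^{-c\alpha}<\varepsilon_0$, a contradiction. Hence $\varepsilon=\varepsilon_0$ at every odd time.

An agent outside $S$ has $q_i(t)=v_i-(K\Delta)_i$, which has the sign of $v_i$. So $s(t)$ and $u$ differ in at most $xN$ places, and by (15),

$$
|V(s(t))-V(u)|\le\frac{4\|K\|\sqrt x}{\alpha}\le e^{-c\sqrt\alpha}.
$$

The same holds at even times, because $s(t)+s(t+1)$ is the difference of two successive values of $\Delta$.

The excluded assignments contribute at most $Ce^{-c\alpha}+o(1)$ to the average, since $V\le\|J\|/\alpha$. Together with (11), this proves Result 2. The estimate holds at every $t\ge1$, so the order of the limits $t\to\infty$ and $N\to\infty$ is immaterial.

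For $\kappa=\pm1$, equation (7) gives $\sigma^2\approx1\mp0.66/\sqrt\alpha$. Two starts, both independent of the strategies, thus lead to volatilities on opposite sides of the random trading limit. Since $\sigma_-^2>1$, this estimate is not a general lower bound.

## 5 The batch game with decision noise

### 5.1 Detailed balance

Under rule (3), and for an admissible start, $y(t)$ is a Markov chain on

$$
Y=y(0)+X^T\{m\in\mathbb Z^N:\text{all }m_i\text{ have the same parity}\}.
$$

The chain is irreducible. Indeed, two steps can add $\pm2X^Te_i$ for any unit coordinate vector $e_i$, and one step can add $X^T\mathbf 1$.

Let $n(A)$ be the number of $s$ with $X^Ts=A$, and let $Z(y)=\prod_i2\cosh\beta(Xy)_i$. The probability of $s$ given $y$ is $e^{\beta y\cdot X^Ts}/Z(y)$. The transition probabilities are therefore

$$
W(y\to y')=\frac{n(y-y')\,e^{\beta y\cdot(y-y')}}{Z(y)} .
$$

With $p(y)=Z(y)e^{-\beta|y|^2}$ we find

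$$
p(y)\,W(y\to y')=n(y-y')\,e^{-\beta\,y\cdot y'} . \tag{16}
$$

Reversing all choices reverses the bid, so $n(A)=n(-A)$. Hence (16) is symmetric in $y$ and $y'$, which is detailed balance. The role of the energy is played by the Lyapunov function of Section 3.

The weights $p(y)$ are summable, because $Y$ lies in a shifted lattice and $\ln Z$ grows at most linearly. The chain is thus positive recurrent. Time averages converge almost surely to averages under the joint law proportional to $\exp(-\beta|y|^2+\beta y\cdot X^Ts)$. Completing the square gives the distribution of the choices.

**Result 3.** *For every $N$, $P$, strategy assignment, admissible start and $\beta>0$, the noisy game obeys detailed balance. Its volatility is the average of $V$ under*

$$
\pi(s)\propto e^{\beta s^TJs/4}\,\Theta(s),\qquad
\Theta(s)=\sum_{y\in Y}e^{-\beta|y-X^Ts/2|^2}. \tag{17}
$$

The first factor is the Gibbs weight of the Hopfield model,

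$$
\pi_H(s)\propto e^{b\,s^TJs/2},\qquad b=\beta/2 .
$$

It *favours* large bids. The reason is visible in the staggered variables $\tilde y=(-1)^ty$ and $\tilde s=(-1)^ts$, for which $\tilde y(t+1)=X^T\tilde s(t)-\tilde y(t)$. This reflects $\tilde y$ about the centre of the Gaussian in (17), as in Adler's over-relaxation algorithm [18].

To estimate $\Theta$ we use Poisson summation. For every real shift $r$,

$$
\sum_{k\in\mathbb Z}e^{-\gamma(k+r)^2}=\sqrt{\frac\pi\gamma}\,(1+\theta),\qquad
|\theta|\le\vartheta(\gamma):=2\sum_{j\ge1}e^{-\pi^2j^2/\gamma}. \tag{18}
$$

### 5.2 Exact volatility for $\alpha<1$

When there are more agents than patterns, the lattice $Y$ is very fine. We use a theorem of Nguyen and Paquette [19]: for fixed $\delta>0$, a family of $\lfloor(1+\delta)P\rfloor$ independent uniform vectors in $\{0,1\}^P$ generates $\mathbb Z^P$ with probability tending to one.

The vectors with components $(1-\xi_1^\mu\xi_i^\mu)/2$, for $i=2,\dots,N$, form such a family. Multiplying their components by $2\xi_1^\mu$ gives $\xi_1-\xi_i$. These differences therefore generate $2\mathbb Z^P$ with probability tending to one.

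On this event $Y$ is invariant under translation by $4N^{-1/2}\mathbb Z^P$, and is a finite union of cosets of that lattice. On each coset the sum in (17) factorises over the patterns. Applying (18) with $\gamma=16\beta/N$ shows that $\Theta$ is constant up to an exponentially small relative error. Uniformly in $s$,

$$
\frac{\pi(s)}{\pi_H(s)}=1+O\big(Ne^{-\pi^2N/(16\beta)}\big). \tag{19}
$$

Since $V\le N$, it follows that

$$
\sigma^2=\frac2\alpha F_N'(b)+o(1),\qquad
F_N(b)=\frac1N\ln\Big[2^{-N}\sum_se^{b\,s^TJs/2}\Big]. \tag{20}
$$

Ali *et al.* [14, Theorem 1.1] prove that, for all $\alpha,b>0$, $F_N(b)$ converges almost surely to

$$
\begin{aligned}
F(b)=\sup_{r>0,\;0\le\lambda\le b}\ \inf_\zeta\Big\{&\alpha\Big(\ln r-\frac{r^2-1}2\Big)-\frac{\lambda^2}{2b}+\phi(0,\lambda)\\
&+\frac\alpha2\int_0^1\Big[\frac1{\int_x^1\zeta([0,\tau])\,d\tau}-\frac1{1-x}\Big]dx\Big\}.
\end{aligned} \tag{21}
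$$

Here $\zeta$ runs over probability measures on $[0,1)$ with support bounded away from 1. The function $\phi$ solves

$$
-\partial_\tau\phi=\frac{\alpha br^2}{2}\Big[\partial_z^2\phi+\zeta([0,\tau])(\partial_z\phi)^2\Big],\qquad \phi(1,z)=\ln\cosh z .
$$

At high temperature the limit is elementary [13]:

$$
F(b)=-\frac\alpha2\ln(1-b)\qquad\text{for }b(1+\sqrt\alpha)<1. \tag{22}
$$

The $F_N$ are convex. Their derivatives therefore converge wherever $F$ is differentiable, which excludes at most countably many points.

**Result 4.** *Let $\alpha<1$ and let the start be admissible. Then the stationary law of the choices obeys (19) with probability tending to one. Whenever $F$ is differentiable at $\beta/2$,*

$$
\sigma^2\to\frac2\alpha F'\Big(\frac\beta2\Big) \tag{23}
$$

*in probability as $N\to\infty$. In particular,*

$$
\sigma^2\to\frac2{2-\beta}\qquad\text{for }\beta<\frac2{1+\sqrt\alpha}. \tag{24}
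$$

The value (24) does not depend on $\alpha$. Its range ends where replica theory places the spin-glass transition of the Hopfield model [20]. By convexity, the limiting volatility is non-decreasing in $\beta$ and exceeds one for every $\beta>0$.

The limit of weak noise is extreme. The entropy of $\pi_H$ is at most $N\ln2$, so (20) gives

$$
\max_sV(s)-\frac{4\ln2}{\alpha\beta}-o(1)\le\sigma^2\le\max_sV(s). \tag{25}
$$

Nearly rational agents thus produce, in the long run, almost the largest volatility that their strategies permit.

The choice $s_i=\xi_i^1$ has $V\to1+1/\alpha$. This exceeds $\sigma_+^2$ when $\alpha<(\pi-2)^2/(8\pi)\approx0.052$; the same comparison appears for the Hopfield model in [14]. For such $\alpha$, the game with sufficiently weak noise is more volatile than the upper estimate in (1).

### 5.3 The regime $\alpha>1$

Here $Y$ is no longer fine, but we can still bound the variation of $\Theta$. When $J$ is invertible, $\Theta(s)$ is the sum of two expressions of the form

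$$
\sum_{m\in\mathbb Z^N}e^{-4\beta(m+r)^TJ(m+r)},
$$

one for each parity. The shifts $r\in\mathbb R^N$ depend on $s$ and on the start.

We sum one coordinate at a time, as in Klein's method for sampling lattice points [21]. Write $J=U^TU$ with $U$ upper triangular, so that $0<U_{kk}^2\le J_{kk}=\alpha$. Sum over $m_1,m_2,\dots$ in this order. Each sum has the form (18) with $\gamma=4\beta U_{kk}^2\le4\alpha\beta$. Provided that $\vartheta=\vartheta(4\alpha\beta)<1$, we obtain

$$
\Big|\ln\frac{\pi(s)}{\pi_H(s)}\Big|\le Nd,\qquad d=\ln\frac{1+\vartheta}{1-\vartheta}.
$$

Apply Jensen's inequality to the average of $e^{\eta s^TJs/2}$ under $\pi$. For either sign of $\eta$ this gives

$$
\frac{\alpha\eta}2\,\sigma^2\le F_N(b+\eta)-F_N(b)+d .
$$

We choose $\eta=\pm\sqrt d$. For small $\beta$ one has $d=O(e^{-\pi^2/(4\alpha\beta)})$, so $b+\eta$ is positive and lies in the range of (22). Expanding (22) to first order in $\eta$ gives our last result.

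**Result 5.** *For each $\alpha>1$ and all sufficiently small $\beta$, with probability tending to one and for every start,*

$$
\Big|\sigma^2-\frac2{2-\beta}\Big|\le C\,e^{-\pi^2/(8\alpha\beta)}, \tag{26}
$$

*where $C$ is an absolute constant.*

Formula (24) is therefore correct to all orders in $\beta$ on both sides of $\alpha=1$.

## 6 Concluding remarks

We have analysed the batch MG with fully anti-correlated strategies through a single function, the scalar product of two consecutive score vectors in pattern space. It is a Lyapunov function of the deterministic game and the energy of the noisy one.

Relative to [7], the outcome is as follows: (i) the period-two oscillation is a theorem at every system size; (ii) for biased starts at large $\alpha$, the estimates (1) are replaced by (7), which shows that the volatility remembers the start; (iii) with decision noise, the stationary state is known at all $\alpha$; (iv) its volatility in the thermodynamic limit is given exactly by (23) for $\alpha<1$, and by (26) up to exponentially small corrections at strong noise for $\alpha>1$.

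The method rests on the symmetry $n(A)=n(-A)$. If the strategies are only partly anti-correlated, the bid acquires a fixed component which breaks this symmetry, and our results do not apply. For $\alpha<1$, generic biased starts are not admissible and are not covered either.

In Section 5 the long-time limit is taken before the thermodynamic limit. We have not estimated the equilibration time, which may be very long at weak noise. In particular, (25) does not determine the volatility of the deterministic game from a *tabula rasa* start. Its exact value remains open.

## References

1. D. Challet, Y.-C. Zhang, Physica A **246**, 407 (1997).
2. D. Challet, M. Marsili, R. Zecchina, Phys. Rev. Lett. **84**, 1824 (2000); D. Challet, M. Marsili, Y.-C. Zhang, Physica A **276**, 284 (2000).
3. J. A. F. Heimel, A. C. C. Coolen, Phys. Rev. E **63**, 056121 (2001).
4. A. C. C. Coolen, *The Mathematical Theory of Minority Games* (Oxford University Press, 2005).
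5. T. Galla, A. C. C. Coolen, D. Sherrington, *Dynamics of a spherical minority game*, cond-mat/0303615.
6. T. Galla, D. Sherrington, *Stationary states of a spherical Minority Game with ergodicity breaking*, cond-mat/0508413.
7. T. Galla, D. Sherrington, *Strategy correlations and timing of adaptation in Minority Games*, cond-mat/0503743.
8. A. C. C. Coolen, J. A. F. Heimel, D. Sherrington, *Dynamics of the batch minority game with inhomogeneous decision noise*, cond-mat/0106635.
9. E. Goles-Chacc, F. Fogelman-Soulié, D. Pellegrin, Discrete Appl. Math. **12**, 261 (1985).
10. P. Peretto, Biol. Cybern. **50**, 51 (1984).
11. E. Litman, *The origin of edge of stability*, arXiv:2604.20446.
12. P. Kozłowski, M. Marsili, *Statistical mechanics of the majority game*, cond-mat/0307173.
13. M. Talagrand, Probab. Theory Relat. Fields **110**, 177 (1998).
14. A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa, J.-C. Mourrat, *Free energy of the Hopfield model*, arXiv:2611.03306.
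15. A. Barra, F. Durante, arXiv:2610.41938; F. Camilli, P. Contucci, E. Mingione, arXiv:2610.32618.
16. Z. D. Bai, Y. Q. Yin, Ann. Probab. **21**, 1275 (1993).
17. R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).
18. S. L. Adler, Phys. Rev. D **23**, 2901 (1981).
19. H. H. Nguyen, E. Paquette, *Surjectivity of near square random matrices*, arXiv:1802.00001.
20. D. J. Amit, H. Gutfreund, H. Sompolinsky, Ann. Phys. **173**, 30 (1987).
21. P. Klein, in *Proc. 11th ACM–SIAM Symposium on Discrete Algorithms*, 937 (2000).
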